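\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\thispagestyle{plain}

\title{On the number of nonisomorphic subtrees of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large a tree has to be in order to contain a given proportion of the nonisomorphic trees of order $k$, for proportions ranging from exponentially small up to $1$. The threshold for containing almost all of them is $k^{\frac18\log_2 k+O(1)}$, about the fourth root of what is needed to contain them all. Below this threshold, the largest proportion contained in a tree of order $n$ is $\exp(-\Theta(k/R))$, where $R=2^{\sqrt{8\log_2(n/k)}}$.
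\end{abstract}

\maketitle

\section{Introduction}

The subtrees of a tree are a classical source of extremal problems. Jamison \cite{jamison} studied their mean order, Sz\'ekely and Wang \cite{sw} their number, and Bubeck and Linial \cite{bl} the frequencies of their isomorphism types. If one only asks which types occur, two results stand out. Chung, Graham and Coppersmith \cite{cgc}, and before them Gol'dberg and Livshits \cite{gl} in the rooted case, estimated the least order of a tree that contains every tree of order $k$. With $\lg=\log_2$, its logarithm is
\begin{equation}\label{eq:cgc}
\tfrac12\lg^2k-\lg k\cdot\lg\lg k+O(\lg k);
\end{equation}
see \cite{fgnw} for this form of the result. Czabarka, Sz\'ekely and Wagner \cite{csw} proved that the maximum number of nonisomorphic subtrees of a tree of order $n$ is $\Theta(5^{n/4})$, and they pointed out that the two problems are dual.

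These results concern the two ends of one question: how many of the trees of order $k$ can a tree of order $n$ contain? In \cite{csw} the relevant subtrees have order comparable to $n$, and the proportion contained is exponentially small. In \cite{cgc} the order $n$ is superpolynomial in $k$, and the proportion is $1$. We are not aware of earlier results in between, not even on the order required for half of all trees. In this paper we treat the entire range.

Let $t_k$ be the number of nonisomorphic trees of order $k$, and let $S(n,k)$ be the maximum number of nonisomorphic subtrees of order $k$ in a tree of order $n$. This is a nondecreasing function of $n$, and we set
$$N(k,p)=\min\{n: S(n,k)\ge p\,t_k\}.$$
We will show that, uniformly for $k\ge2$ and $1\le\lambda\le k$,
\begin{align}
\lg N(k,e^{-\lambda})&=\lg k+\tfrac18\lg^2(k/\lambda)+O(\lg(2k/\lambda)),\label{eq:low}\\
\lg N(k,1-e^{-\lambda})&=\tfrac18\lg^2(k\lambda)-\lg\lambda\cdot\lg\lg(2\lambda)+O(\lg k).\label{eq:high}
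\end{align}
The error terms are of the size caused by multiplying $\lambda$ by a constant. For $\lambda=k$, the second formula turns into \eqref{eq:cgc}, including its second-order term. For bounded $\lambda$, however, the leading constant is $\frac18$ instead of $\frac12$. Thus the trees that make \eqref{eq:cgc} so large are highly atypical. Table~\ref{tab} lists some special cases.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|}
\hline
$n$ & $S(n,k)/t_k$\\
\hline
$ak$, \ $a\ge1$ & $\exp\big(-k/2^{\sqrt{8\lg a}+O(1)}\big)$\\
$k^a$, \ $a>1$ & $\exp\big(-k/2^{\sqrt{8(a-1)\lg k}+O(1)}\big)$\\
$k^{a\lg k}$, \ $0<a<\frac18$ & $\exp\big(-k^{1-\sqrt{8a}+o(1)}\big)$\\
$k^{\frac18\lg k+O(1)}$ & bounded away from $0$ and $1$\\
$k^{a\lg k}$, \ $\frac18<a<\frac12$ & $1-\exp\big(-k^{\sqrt{8a}-1+o(1)}\big)$\\
$k^{a\lg k}$, \ $a\ge\frac12$ & $1$\\
\hline
\end{tabular}
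\medskip
\end{center}
\caption{The maximum proportion for fixed $a$ and large $k$.}\label{tab}
\end{table}

The parameter behind these formulas is the Horton--Strahler number. It is known to be about $\log_4k$ for random binary trees \cite{frv,kemp} and for conditioned Galton--Watson trees of finite variance \cite{bdr}; we derive the estimates needed for unlabelled trees directly. Several other ideas have earlier sources. Attaching small trees to a long path is the construction of \cite{csw}. Decompositions into heavy paths are standard for universal trees and labelling schemes \cite{gl,fgnw}, and binary trees with subdivided edges were used as hard instances in \cite{gppr}. Our lower bounds must hold for typical trees, so we cannot choose the instance freely. They rest on an inequality that limits the total weight of branching trees that fit into an arbitrary tree (Lemma~\ref{lem:rare}).

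We use the following notation. The order of $T$ is $|T|$. In a rooted tree $T$, the \emph{fringe subtree} $T^v$ consists of $v$ and its descendants, and the \emph{branches} are the fringe subtrees at the children of the root. A rooted tree \emph{embeds at} a vertex $w$ of a rooted tree $U$ if it is isomorphic, as a rooted tree, to a subtree of $U^w$ that contains $w$. The letters $c$ and $C$ denote positive absolute constants that may change from one occurrence to the next.

\section{The asymptotic order of $S(n,k)$ and $N(k,p)$}

The proof has three stages:
\begin{itemize}
\item Estimate how many rooted trees have a given Horton--Strahler number (Lemma~\ref{lem:strahler}).
\item Show that most trees can be cut into few simple pieces, and fit all trees with few pieces into one small tree (Lemmas~\ref{lem:base}--\ref{lem:host}).
\item Show that a small tree contains very few trees of large Horton--Strahler number, and that most trees are of this kind (Lemmas~\ref{lem:rare} and~\ref{lem:count}).
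\end{itemize}
The four inequalities that make up \eqref{eq:low} and \eqref{eq:high} are then proved in Proposition~\ref{prop:main}.

Let $a_k$ be the number of nonisomorphic rooted trees of order $k$, and let $y(x)=\sum_k a_kx^k$. By Otter's theorem \cite{otter}, there is a constant $\rho=0.3383\ldots$ such that
$$y(\rho)=1,\qquad a_k=\Theta(\rho^{-k}k^{-3/2}),\qquad t_k=\Theta(\rho^{-k}k^{-5/2}).$$
For a class $\cA$ of rooted trees, taken up to isomorphism, put $\cA(x)=\sum_{T\in\cA}x^{|T|}$. We call $\cA(\rho)$ the \emph{weight} of $\cA$ and $1-\cA(\rho)$ its \emph{defect}. The class $\cA^+$ of rooted trees whose branches all lie in $\cA$ satisfies
$$\cA^+(x)=x\exp\Big(\sum_{i\ge1}\cA(x^i)/i\Big).$$
We compare this with the same identity for the class of all rooted trees. If $\cA$ has defect $q$ and contains all trees of order less than $m$, where $m\ge1$, then $0\le y(\rho^i)-\cA(\rho^i)\le\rho^{(i-1)m}$, and so
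\begin{equation}\label{eq:plus}
e^{-q-\rho^m}\le\cA^+(\rho)\le e^{-q}.
\end{equation}
Since $\sum_{i\ge2}y(x^i)/i$ is analytic for $|x|<\sqrt\rho$, we also have
\begin{equation}\label{eq:plusx}
\cA^+(x)\le\exp(\cA(x)-1+C\varepsilon)\qquad\text{for }x=\rho e^{\varepsilon},\ 0\le\varepsilon\le\tfrac1{10}.
\end{equation}

The \emph{Horton--Strahler number} $\sigma(T)$ of a rooted tree is $0$ if $|T|=1$. Otherwise, let $j$ be the maximum of $\sigma$ over the branches; then $\sigma(T)=j$ if only one branch attains $j$, and $\sigma(T)=j+1$ if several do. By induction, $|T|\ge2^{\sigma(T)}$, and passing to a subtree (rooted at its top vertex) does not increase $\sigma$. Moving the root increases $\sigma$ by at most $1$, because everything that hangs off the path between the two roots is a fringe subtree of the original tree.

Let $\cH_j$ be the class of rooted trees with $\sigma\le j$, where $\cH_{-1}=\emptyset$. A \emph{$j$-seed} is a tree with $\sigma=j$ whose branches all have $\sigma<j$, that is, a member of $\cH_{j-1}^+\setminus\cH_{j-1}$. We write
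$$q_j(x)=1-\cH_j(x)\qquad\text{and}\qquad\theta_j(x)=\cH_{j-1}^+(x).$$

\begin{lemma}\label{lem:strahler}
There are constants $\gamma,A>0$ such that the following hold, with $x_J=\rho\exp(\gamma4^{-J})$.
\begin{enumerate}
\item[1.] If $0\le j\le J$ and $\rho\le x\le x_J$, then $c2^{-j}\le q_j(x)\le C2^{-j}$ and $\theta_j(x)\le1-c2^{-j}$.
\item[2.] The $j$-seeds of order at most $A4^j$ have weight at least $c4^{-j}$.
\item[3.] The rooted trees of height at least $h\ge1$ have weight at most $4/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A tree with $\sigma=j$ consists of a path from the root to the root of a $j$-seed, where each vertex of the path except the last carries a member of $\cH_{j-1}^+$. The generating function of the $j$-seeds is $\theta_j-1+q_{j-1}$. Hence, as long as $\theta_j=e^{-z}<1$, we have $q_{j-1}-q_j=(\theta_j-1+q_{j-1})/(1-\theta_j)$, or equivalently
$$q_j=\phi(q_{j-1},z),\qquad\text{where }\phi(q,z)=1-\frac{q}{e^z-1}.$$
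(This is the familiar link between $\sigma$ and Newton's iteration, cf.\ \cite{ekl}.) For $0<q\le1$ and $z>0$,
$$\frac q2-\frac{q^2}{12}\le\phi(q,q)\le\frac q2\qquad\text{and}\qquad0\le\frac{\partial\phi}{\partial z}\le\frac q{z^2}.$$

First let $x=\rho$. By \eqref{eq:plus}, $q_{j-1}\le z\le q_{j-1}+\rho^{2^j}$, so
$$\tfrac5{12}q_{j-1}\le q_j\le\tfrac12q_{j-1}+\rho^{2^j}/q_{j-1}.$$
As $q_{-1}=1$, it follows that $q_{j-1}\ge(5/12)^j$ and then that $2^jq_j\le2^{j-1}q_{j-1}+5^j\rho^{2^j}$. Thus $q_j(x)\le q_j(\rho)\le C2^{-j}$ for $x\ge\rho$, and $P=\frac12\prod_{j\ge-1}(1-q_j(\rho)/6)$ is positive.

Now let $\rho\le x\le x_J$ and $u_j=2^jq_j(x)$. We show by induction that $u_j\ge P/2$ for $j\le J$, starting from $u_{-1}=\frac12$. By \eqref{eq:plusx}, $z\ge q_{j-1}-\delta$ with $\delta=C\gamma4^{-J}$. If $\gamma$ is small, the induction hypothesis gives $q_{j-1}\ge P2^{-j}\ge2\delta$. Therefore $\theta_j\le e^{-q_{j-1}/2}\le1-c2^{-j}$ and $q_j\ge\phi(q_{j-1},q_{j-1})-4\delta/q_{j-1}$, so that
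$$u_j\ge u_{j-1}\big(1-q_{j-1}(\rho)/6\big)-4^{j+1}\delta/P.$$
Iterating, we get $u_j\ge P-C\gamma/P\ge P/2$ for small $\gamma$.

2. By \eqref{eq:plus}, the weight of all $j$-seeds is at least $q_{j-1}(\rho)^2/3-\rho^{2^j}$. It is also positive for every $j$, so it is at least $c4^{-j}$. At $x=x_j$ their generating function is $(q_{j-1}-q_j)(1-\theta_j)\le q_{j-1}^2\le C4^{-j}$. Hence the $j$-seeds of order greater than $A4^j$ have weight at most $Ce^{-\gamma A}4^{-j}$, and it suffices to take $A$ large.

3. Call this weight $p_h$. The bound is trivial for $h\le4$. By \eqref{eq:plus},
$$p_{h+1}\le1-e^{-p_h}+\rho^h\le p_h-p_h^2/3+h^{-2},$$
and the bound follows by induction.
\end{proof}

Our constructions use addresses. Once the children of each vertex of a rooted tree are numbered $1,2,\ldots$, the \emph{address} of a vertex is the word formed by the numbers along the path from the root to it. We write it as
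\begin{equation}\label{eq:address}
1^{d_0}\,r_1\,1^{d_1}\,r_2\cdots r_L\,1^{d_L}\qquad(d_i\ge0,\ r_i\ge2).
\end{equation}
The set of all addresses that occur in a family of trees is closed under taking prefixes. It is therefore itself a rooted tree, and every member of the family embeds at its root. So we only need to count addresses.

\begin{lemma}\label{lem:base}
For every $j\ge1$ there is a class $\cC_j$ of rooted trees of height less than $2^j$ that is closed under taking fringe subtrees and has defect at most $C2^{-j}$, and whose members all embed at the root of one tree of order at most $2^{j^2/2+Cj}$.
\end{lemma}

\begin{proof}
Let $T\in\cH_j$. Number the children of each vertex by decreasing Horton--Strahler number of their fringe subtrees, breaking ties by a fixed order on isomorphism types. Then $\sigma(T^u)<\sigma(T^w)$ whenever $u$ is a child of $w$ other than the first. For a vertex $v$ with address \eqref{eq:address}, let $j_0=j$, and let $j_i$ be the Horton--Strahler number of the fringe subtree entered by the step $r_i$. Thus $j_0>j_1>\cdots>j_L\ge0$, and there are $2^j$ possible sequences $(j_i)$. Put
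$$Z(v)=\sum_{i=0}^Ld_i2^{-j_i}+\sum_{i=1}^Lr_i.$$
We claim that, for a small constant $\eta>0$,
\begin{equation}\label{eq:moment}
\sum_{T\in\cH_j}\rho^{|T|}\sum_{v\in T}e^{\eta Z(v)}\le2^{Cj}.
\end{equation}

Fix the address and the numbers $j_i$. The pair $(T,v)$ is determined by $T^v$, for which the total weight is at most $1$, and by the trees $R_w$ for the proper ancestors $w$ of $v$. Here $R_w$ consists of $w$ and those branches of $T^w$ that do not contain $v$. If the step from $w$ towards $v$ belongs to the block $1^{d_i}$, then $R_w\in\cH_{j_i-1}^+$, a class of weight at most $1-c2^{-j_i}$. If the step is $r_i$, then $R_w$ is obtained by adding a branch outside $\cH_{j_i-1}$ to a tree with at least $r_i-2$ branches. The trees with at least $r$ branches have weight at most
$$2^{-r}\rho\exp\Big(\sum_{i\ge1}2^iy(\rho^i)/i\Big)\le C2^{-r},$$
since $2\rho<1$. So in this case the possible trees $R_w$ have weight at most $C2^{-j_i}2^{-r_i}$. For small $\eta$, the sum over $d_i$ now contributes a factor of at most $C2^{j_i}$ to \eqref{eq:moment}, and the sum over $r_i$ a factor of at most $C2^{-j_i}$. The product of these factors is at most $C^{j+1}2^j$, which proves the claim.

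Let $\cC_j$ consist of the trees in $\cH_j$ of height less than $2^j$ in which $Z(v)\le Bj$ for all $v$. If the constant $B$ is large, then \eqref{eq:moment} and Lemma~\ref{lem:strahler} show that the defect is at most $C2^{-j}$. Passing to a fringe subtree deletes a prefix of each address and assigns the value $j$ to the first remaining block, so $Z$ does not increase. Finally, for each sequence $(j_i)$ the number of addresses with $Z\le Bj$ is at most
$$e^{Bj}\prod_{i=0}^L\sum_{d\ge0}e^{-d2^{-j_i}}\prod_{i=1}^L\sum_{r\ge2}e^{-r}\le e^{Bj}\prod_{i=0}^L2^{j_i+1}\le2^{j^2/2+Cj}.\qedhere$$
\end{proof}

Let $\cC$ be any class that is closed under taking fringe subtrees. We cut a rooted tree $T$ from the leaves upwards. The \emph{piece} at a vertex $v$ consists of $v$ and the pieces at its uncut children, and $v$ is \emph{cut} if its piece is not in $\cC$. Whether $v$ is cut depends only on $T^v$. Let $X(T)$ be the number of cut vertices other than the root.

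To define $X(T)$ for an unrooted tree of order $k$, we root it at a fixed centroid, so that every branch has at most $k/2$ vertices. The branches can then be divided into \emph{three groups}, possibly empty, of at most $k/2$ vertices each: as long as there are four or more groups, merge the two smallest.

\begin{lemma}\label{lem:cut}
If $\cC$ has defect $q$ and $m\ge1$ is an integer, then at most $Ct_k(Ckq^2/m)^m$ trees of order $k$ satisfy $X(T)\ge3m$.
\end{lemma}

\begin{proof}
We may assume that $m\le k$. The piece at a cut vertex lies in $\cC^+\setminus\cC$. Since $\cC\subseteq\cC^+$, this class has weight at most $e^{-q}-1+q\le q^2$ by \eqref{eq:plus}.

If $X(T)\ge3m$, one of the three groups contains at least $m$ cut vertices. Deleting the pieces at the $m$ deepest of them leaves an unrooted tree $T_0$ of order $l\ge k/2$. Fix a numbering of the vertices for every isomorphism type. Number the vertices of $T$ by starting with $T_0$ and then repeatedly appending a deleted piece whose root has its parent already numbered, choosing this number as small as possible. The numbers of these parents form a nondecreasing sequence of length $m$ in $\{1,\ldots,k\}$, and there are at most $(2ek/m)^m$ such sequences. This sequence, the tree $T_0$ and the list of pieces determine $T$. There are $t_l\le Ct_k\rho^{k-l}$ choices for $T_0$, and the pieces have total order $k-l$. Summing over $l$ gives the bound $Ct_k(2ek/m)^mq^{2m}$.
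\end{proof}

\begin{lemma}\label{lem:host}
Let $j\ge1$ and $M\ge2$ be integers, let $\ell=\lg M$, and cut with respect to $\cC_j$. The rooted trees with $|T|\le k$ and $X(T)<M$ have height less than $2^{j+1}M$, and they all embed at the root of one tree of order at most
$$k\cdot2^{(j+\ell)^2/2-\ell\lg\ell+C(j+\ell)}.$$
\end{lemma}

\begin{proof}
Put $h=2^j$. Every descending path with $h+1$ vertices contains a cut vertex, as otherwise the piece at its top vertex would be a member of $\cC_j$ of height at least $h$. This gives the bound on the height.

Mark the root and the cut vertices. Let $m(v)$ be the number of marked vertices in $T^v$, and number the children of each vertex by decreasing $m$. Consider a vertex $v$ with $m(v)\ge1$ and address \eqref{eq:address}. The block $1^{d_i}$ visits $d_i+1$ vertices. Let $b_i$ be the number of marked vertices among them, and let $m_i$ be the value of $m$ at the first of them. Then
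$$m_0\le M,\qquad r_{i+1}m_{i+1}\le m_i-b_i,\qquad m_L\ge\max(b_L,1),\qquad d_i+1\le(b_i+1)(h+1).$$
It follows that $r_1\cdots r_L\le M$, that $L\le\ell$, and that $\sum_i2^ib_i\le M$. Hence $\sum_i2^i(d_i+1)\le6Mh$.

For given $L$, there are at most $M^2(\sum_{r\ge2}r^{-2})^L\le M^2$ choices for $(r_i)$. The number of choices for $(d_i)$ is at most the volume of the simplex given by $z_i\ge0$ and $\sum_i2^iz_i\le6Mh$, which is
$$\frac{(6Mh)^{L+1}}{(L+1)!\,2^{L(L+1)/2}}\le2^{L(\ell+j)-L^2/2-L\lg L+C(j+\ell)}.$$
Write $L=\ell-u$. By convexity, $L\lg L\ge\ell\lg\ell-u(\lg\ell+2)$, so the exponent is at most
$$\ell^2/2+j\ell-\ell\lg\ell+(u\lg\ell-u^2/2)+C(j+\ell).$$
The term $u\lg\ell-u^2/2$ is at most $\frac12\lg^2\ell\le C\ell$. Thus these addresses form a tree of order at most $2^{\ell^2/2+j\ell-\ell\lg\ell+C(j+\ell)}$.

The rest of $T$ consists of fringe subtrees without cut vertices, and these lie in $\cC_j$. To accommodate them, we join $k$ copies of the tree from Lemma~\ref{lem:base} to every address.
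\end{proof}

We turn to the tools for the lower bounds on $N(k,p)$. Let $U$ be a rooted tree and $g$ a nonnegative function on its vertices. Put $G(u)=\sum_{w\in U^u}g(w)$. Let $s(w)$ be the sum of $G(u)$ over the children $u$ of $w$, and let $s'(w)$ be the same sum with one largest term omitted. Both are $0$ if $w$ has no children.

\begin{lemma}\label{lem:rare}\
\begin{enumerate}
\item[1.] For every $Q>0$,
$$\sum_{w\in U}\min(Q,s(w))\min(Q,s'(w))\le9Q\sum_{w\in U}g(w).$$
\item[2.] Let $0\le j\le J$ and $\rho\le x\le x_J$, and let $g_j(w)$ be the sum of $x^{|T|}$ over all nonisomorphic $j$-seeds $T$ that embed at $w$. Then
$$\sum_{w\in U}g_j(w)\le|U|\,2^{-j^2/2+Cj}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Mark the vertices independently, $w$ with probability $1-e^{-g(w)/Q}$. Call $w$ a fork if at least two branches of $U^w$ contain a mark. The number of forks is at most the number of marks, whose mean is at most $\sum_wg(w)/Q$. By assigning the children of $w$ one at a time to the lighter of two sets, we can split them into sets whose $G$-sums are at least $s(w)/2$ and $s'(w)/2$. Since $1-e^{-z/2}\ge\frac13\min(1,z)$, the vertex $w$ is a fork with probability at least $\frac19\min(1,s(w)/Q)\min(1,s'(w)/Q)$. Now sum over $w$.

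2. This is clear for $j=0$. For the step from $j$ to $j+1\le J$, take $g=g_j$ and $Q=q_{j-1}(x)\le C2^{-j}$. The trees with $\sigma=j$ have generating function $q_{j-1}-q_j\le Q$. Decomposing them into a path and a seed as in Lemma~\ref{lem:strahler}, we see that those which embed at $u$ have generating function at most
$$\sum_{w\in U^u}\theta_j^{\operatorname{dist}(u,w)}g_j(w)\le G(u).$$
A $(j+1)$-seed that embeds at $w$ has two branches with $\sigma=j$, and they embed at different children of $w$. At least one of these is not the child omitted in $s'(w)$. The rest of the seed lies in $\cH_j^+$, and $\theta_{j+1}\le1$. Therefore
$$g_{j+1}(w)\le\min(Q,s(w))\min(Q,s'(w)).$$
By the first part, $\sum_wg_{j+1}(w)\le C2^{-j}\sum_wg_j(w)$, and the statement follows.
\end{proof}

The next two estimates are needed without the loss of any power of $k$.

\begin{lemma}\label{lem:count}\
\begin{enumerate}
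\item[1.] Let $J\ge1$ and $z=k/4^J\ge1$. At most $Ct_ke^{-cz}$ trees of order $k$ can be rooted so that $\sigma<J$.
\item[2.] There is a constant $\kappa>0$ such that, for integers $1\le\Lambda\le\kappa k$ and $k/2\le k'\le k$,
$$[x^{k'}]\,y(x)^\Lambda\ge c\rho^{-k'}\Lambda k^{-3/2}e^{-C\Lambda^2/k}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\tau$ be the weight of the trees in $\cH_J$ of order at least $k/3$. By Lemma~\ref{lem:strahler},
$$\tau(e^{\gamma z/3}-1)\le\cH_J(x_J)-\cH_J(\rho)\le q_J(\rho)\le C2^{-J},$$
so $\tau\sqrt k\le Ce^{-cz}$.

Rooted at its centroid, a tree of the given kind lies in $\cH_J$. The three groups of branches, each together with the centroid, form three members of $\cH_J$ that determine the tree. Let their orders be $k_1\ge k_2\ge k_3$. Then $k_1+k_2+k_3=k+2$ and $k_1\le k/2+1$. Hence $k_1\ge k/3$ and $k_2\ge k/4$, and for given $k_3$ there are at most $k_3+1$ values of $k_1$. The number of trees is therefore at most
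$$C\rho^{-k}\sum_{k_3\ge1}k_3^{-3/2}\,k^{-3/2}\min(k_3k^{-3/2},\tau)\le C\rho^{-k}k^{-3/2}(k^{-3/2}\tau)^{1/2}\le Ct_k(\tau\sqrt k)^{1/2}.$$

2. Let $\xi_1,\ldots,\xi_\Lambda$ be independent, with $\Pr(\xi_i=l)=a_l\rho^l$. Then $\rho^{k'}[x^{k'}]y(x)^\Lambda$ is the probability that their sum is $k'$. For $s\ge1$ we have $\Pr(\xi_i\le s)\ge e^{-C/\sqrt s}$ and $\mathbb E(\xi_i\mid\xi_i\le s)\le C\sqrt s$. Take $s=(\kappa k/\Lambda)^2$ with $\kappa$ a small constant. By Markov's inequality, any given $\Lambda-1$ of the variables have sum at most $k/6$ with probability at least $\frac12e^{-C\Lambda^2/k}$. In that case the remaining variable takes the required value, which lies in $[k/3,k]$, with probability at least $ck^{-3/2}$. The $\Lambda$ choices of this variable give disjoint events.
\end{proof}

\begin{prop}\label{prop:main}
Let $k\ge2$ and $1\le\lambda\le k$, and put
$$\Phi=\lg k+\tfrac18\lg^2(k/\lambda),\qquad\Psi=\tfrac18\lg^2(k\lambda)-\lg\lambda\cdot\lg\lg(2\lambda).$$
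Then we have:
\begin{enumerate}
\item[1.] $\lg N(k,1-e^{-\lambda})\le\Psi+C\lg k$, and for $\lambda=k$ the same bound holds for $\lg N(k,1)$,
\item[2.] $\lg N(k,e^{-\lambda})\le\Phi+C\lg(2k/\lambda)$,
\item[3.] $\lg N(k,e^{-\lambda})\ge\Phi-C\lg(2k/\lambda)$,
\item[4.] $\lg N(k,1-e^{-\lambda})\ge\Psi-C\lg k$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $j\ge1$ be minimal with $4^j\ge k/\lambda$. The defect $q$ of $\cC_j$ satisfies $kq^2\le C\lambda$. Put $M=3\lceil B\lambda\rceil$ for a large constant $B$. By Lemma~\ref{lem:cut}, all but at most $e^{-\lambda}t_k$ trees of order $k$ have $X(T)<M$. For $\lambda=k$ there are no exceptions, since $M>k$. Now apply Lemma~\ref{lem:host}, noting that $\ell=\lg\lambda+O(1)$ and $j+\ell=\frac12\lg(k\lambda)+O(1)$.

\medskip

2. Let $b\ge1$ be an integer with $s=k/b\ge4$, and let $j$ be minimal with $4^j\ge s$. Call a tree \emph{good} if its order $u$ lies in $[s/2,3s/2]$ and $X(T)<M$ with respect to $\cC_j$. By Lemma~\ref{lem:cut}, we can choose the constant $M$ so large that the other trees of order $u$ number at most $a_u/(2u)$. If $o(T)$ is the number of vertex orbits of $T$, the sum of $o(T)$ over the good trees of order $u$ is then at least $a_u/2$. By the Cauchy--Schwarz inequality, the number of nonisomorphic good trees of order $u$ with an ordered pair of distinguished vertices (possibly equal) is at least
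$$\sum_To(T)^2\ge\frac{a_u^2}{4t_u}\ge c\rho^{-u}s^{-1/2}.$$

By Lemma~\ref{lem:host}, good trees have diameter at most $C\sqrt s$. Moreover, when they are rooted at the centroid, all their fringe subtrees embed at the root of one tree $H$ of order at most $2^{j^2/2+Cj}$. Let $H'$ be a path with $\lceil2s\rceil$ vertices, rooted at one end, with $\lceil2s\rceil$ copies of $H$ joined to each vertex. A good tree rooted at any vertex $v$ embeds at the root of $H'$: we map the path from $v$ to the centroid into the path of $H'$. Let $U$ be a path with $k$ vertices, each identified with the root of a copy of $H'$. Then $|U|\le k2^{j^2/2+Cj}$.

A \emph{chain} is a sequence of $b$ good trees of total order $k$, each with two distinguished vertices. Joining the second vertex of each tree to the first vertex of the next gives a tree of order $k$. This tree is contained in $U$, with the path through the distinguished vertices mapped into the path of $U$. If we choose the $i$-th partial sum of the orders in $[is,is+s/2]$ for $1\le i<b$, we obtain at least $(s/4)^{b-1}$ admissible sequences of orders. So there are at least $c^b\rho^{-k}s^{b/2-1}$ chains.

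A chain can be recovered from the resulting tree, the two ends of the path, and the $b-1$ joining edges. The path has at most $Cb\sqrt s$ edges, so each tree arises from at most
$$k^2\,\frac{(Cb\sqrt s)^{b-1}}{(b-1)!}\le C^bk^2s^{(b-1)/2}$$
chains. Hence $U$ contains at least $c^b\rho^{-k}k^{-2}s^{-1/2}\ge e^{-C_1b}t_k$ nonisomorphic trees of order $k$, for some constant $C_1\ge4$. If $\lambda\ge C_1$, we take $b=\lfloor\lambda/C_1\rfloor$, so that $j=\frac12\lg(k/\lambda)+O(1)$. If $\lambda<C_1$, we use the first statement with $\lambda=1$ instead.

\medskip

3. Let $J\ge1$ and $z=k/4^J\ge1$, and let $U$ be a rooted tree with $|U|\le k2^{J^2/2-BJ}$ for a large constant $B$. We show that $U$ has at most $Ct_ke^{-cz}$ nonisomorphic subtrees of order $k$. Root each subtree at its top vertex. Those with $\sigma<J$ are covered by Lemma~\ref{lem:count}.

For the others, take $x=x_J$ and put $\Gamma=\sum_wg_J(w)$. By Lemma~\ref{lem:rare}, we have $\Gamma\le\frac\gamma2k2^{-8J}\le\gamma z/2$. In a subtree $T$ with $\sigma(T)\ge J$, the vertices $v$ with $\sigma(T^v)\ge J$ form a subtree $K$ that contains the root. The fringe subtrees of $T$ at the childless vertices of $K$ are $J$-seeds. Every other vertex of $K$ forms, together with its branches outside $K$, a member of $\cH_{J-1}^+$. Inside $U$, the tree $K$ is determined by the set $W$ of its childless vertices and by the number $d$ of its vertices strictly above the lowest common ancestor of $W$. Since $\theta_J\le1-c2^{-J}$, the sum of $x^{|T|}$ over all isomorphism types of such subtrees is at most
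$$\sum_{d\ge0}\theta_J^d\sum_{W\ne\emptyset}\prod_{w\in W}g_J(w)\le C2^J(e^\Gamma-1)\le C2^J\Gamma e^\Gamma.$$
The number of types of order $k$ is thus at most
$$C\rho^{-k}e^{-\gamma z}\,k2^{-7J}e^{\gamma z/2}\le Ct_kz^{7/2}e^{-\gamma z/2},$$
as required.

Now let $J$ be maximal with $4^J\le k/(B'\lambda)$, where the constant $B'$ is so large that our bound $Ce^{-cz}$ is less than $e^{-\lambda}$. If $J\ge1$, we obtain $N(k,e^{-\lambda})>k2^{J^2/2-BJ}$ with $J=\frac12\lg(k/\lambda)+O(1)$. Otherwise $k/\lambda$ is bounded, and the trivial bound $N(k,e^{-\lambda})\ge k$ suffices.

\medskip

4. Put $\beta=\min(\kappa/2,1/(2A),1)$. Let $M=2^L$ with $L\ge1$ and $4M\le\beta k$, and define $j\ge1$ by
$$M4^j\le\beta k<M4^{j+1}.$$
Let $U$ be a rooted tree with
\begin{equation}\label{eq:small}
\lg|U|\le\tfrac12(j+L)^2-L\lg L-B(j+L)
\end{equation}
for a large constant $B$. We show that at least $e^{-C_2M}t_k$ trees of order $k$ are not contained in $U$, where $C_2$ is a constant.

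\emph{A random tree that is usually missing.} Let $\mu\ge c4^{-j}$ be the weight of the $j$-seeds of order at most $A4^j$. Let $F_0$ be a random such seed, where $T$ has probability $\rho^{|T|}/\mu$. For $0\le i<L$, put $D_i=2^j\lceil2^i/L\rceil$. Form $F_{i+1}$ by joining a new root to the roots of two independent copies of $F_i$, using two paths whose lengths are independent and uniform on $\{1,\ldots,D_i\}$. Let $\pi_i(w)$ be the probability that $F_i$ embeds at $w$, and let $\Gamma_i=\sum_{w\in U}\pi_i(w)$. By the second part of Lemma~\ref{lem:rare} with $x=\rho$, we have $\Gamma_0\le|U|2^{-j^2/2+Cj}$.

With $g=\pi_i$, each of the two branches of $F_{i+1}$ embeds at $u$ with probability at most $G(u)/D_i$. The branches are independent and have to use different children, so
$$\pi_{i+1}(w)\le2\min(1,s(w)/D_i)\min(1,s'(w)/D_i).$$
The first part of Lemma~\ref{lem:rare} yields $\Gamma_{i+1}\le18\Gamma_i/D_i$. As $\lg D_i\ge j+i-\lg L$, condition \eqref{eq:small} gives $\Gamma_{L-1}\le\frac14$.

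Suppose that $U$ contains $F_L$ as an unrooted tree. The top vertex of the image lies outside at least one of the two copies of $F_{L-1}$, and that copy embeds at some vertex of $U$. Hence $U$ contains $F_L$ with probability at most $2\Gamma_{L-1}\le\frac12$.

\emph{Completing it to order $k$.} A \emph{configuration} is obtained as follows. Choose the $2M-2$ path lengths and the $M$ seeds so that $F_L$ is not contained in $U$. Add a path of length in $(2^j,2^{j+1}]$ above the root. Finally, identify each vertex outside the seeds with the root of an arbitrary rooted tree, in such a way that the total order is $k$. The result is a tree of order $k$ that is not contained in $U$.

The seeds have total order at most $AM4^j\le k/2$. Before the last step, the number $\Lambda$ of vertices outside the seeds satisfies
$$2^j\le\Lambda\le2^{j+1}+\sum_{i<L}2^{L-i}D_i\le4M2^j.$$
Thus $\Lambda\le\kappa k$ and $\Lambda^2/k\le16M$, and the second part of Lemma~\ref{lem:count} bounds the number of choices in the last step. Since every $D_i$ is at least $2^j$, the number of configurations is at least
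\begin{equation}\label{eq:config}
\tfrac12\,2^{j(2M-2)}\mu^M\cdot2^j\cdot c\rho^{-k}2^jk^{-3/2}e^{-CM}\ge e^{-CM}kt_k.
\end{equation}

\emph{Removing multiplicities.} Define $X(T)$ with respect to the class $\cH_{j-1}$. However $T$ is rooted, its fringe subtrees that are $j$-seeds are disjoint. All but at most one of them avoid the centroid, and the roots of these are cut vertices when $T$ is rooted at the centroid. So there are at most $X(T)+1$ of them. A configuration that yields $T$ is determined by the root, the set of seeds, and the order of the two branches at each of the $M-1$ branching points. Hence $T$ arises from at most $k2^{M+X(T)}$ configurations.

By Lemma~\ref{lem:cut} and the inequality $k4^{-j}<4M/\beta$,
$$\sum_{|T|=k}4^{X(T)}\le Ct_k\Big(1+\sum_{m\ge1}(CM/m)^m\Big)\le e^{CM}t_k.$$
Together with \eqref{eq:config}, the Cauchy--Schwarz inequality shows that the number of nonisomorphic trees that arise from configurations is at least
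$$\frac{(e^{-CM}kt_k)^2}{k^24^Me^{CM}t_k}\ge e^{-C_2M}t_k.$$

To finish, let $M$ be the largest power of $2$ not exceeding $\lambda\min(\beta/4,1/(2C_2))$. If $M\ge2$, then every tree that satisfies \eqref{eq:small} misses more than $e^{-\lambda}t_k$ trees of order $k$. Since $L=\lg\lambda+O(1)$ and $j+L=\frac12\lg(k\lambda)+O(1)$, this is the desired bound. Otherwise $\lambda$ is bounded, and we use $N(k,1-e^{-\lambda})\ge N(k,e^{-1})$ together with the third statement.
\end{proof}

We can now state the result in full.

\begin{theo}
Formulas \eqref{eq:low} and \eqref{eq:high} hold uniformly for $k\ge2$ and $1\le\lambda\le k$. In particular:
\begin{enumerate}
\item[1.] If $n\ge k$ and $R=2^{\sqrt{8\lg(n/k)}}$ is at most $ck$, then $S(n,k)=t_k\exp(-\Theta(k/R))$.
\item[2.] Let $k\to\infty$ and $n=k^{\frac18\lg k+\omega}$, where $\omega=\omega(k)$. Then $S(n,k)/t_k\to1$ if and only if $\omega\to+\infty$, and $S(n,k)/t_k\to0$ if and only if $\omega\to-\infty$.
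\end{enumerate}
\end{theo}

\begin{proof}
The two formulas are Proposition~\ref{prop:main}. For the first consequence, note that $\lg(n/k)=\frac18\lg^2R$. If $B$ is a large constant and $R\le k/B$, then \eqref{eq:low} gives $N(k,e^{-\lambda})>n$ for $\lambda=k/(BR)$. If also $R\ge B$, it gives $N(k,e^{-\lambda})\le n$ for $\lambda=Bk/R$. For $R<B$, the lower bound $S(n,k)\ge1$ is enough.

For the second consequence, fix $\lambda$ and let $k$ be large. The values of $\omega$ that correspond to $N(k,e^{-\lambda})$ and $N(k,1-e^{-\lambda})$ are $-\frac14\lg\lambda+O(1)$ and $\frac14\lg\lambda+O(1)$ respectively, with constants independent of $\lambda$.
\end{proof}

\begin{rem}
The constant $\frac18$ has a short explanation. Accommodating Horton--Strahler number $j$ takes $2^{j^2/2+O(j)}$ vertices, because a branch of number $i$ can be attached in about $2^i$ different positions. Typical trees have $j\approx\frac12\lg k$, while the extreme ones have $j\approx\lg k$.

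The theorem also shows that $S(n,k)^{1/k}$ tends to Otter's constant $1/\rho=2.9557\ldots$ if and only if $n/k\to\infty$. When $n/k$ is bounded, it determines $\log(t_k/S(n,k))$ only up to a constant factor, so it does not recover the exact base $5^{1/4}$ of \cite{csw}.
\end{rem}

\begin{rem}
The second part of the theorem shows that the transition from almost no trees to almost all trees is spread over a factor $k^{\Theta(1)}$ in $n$. This leaves the following question about the window itself:
\begin{center}
For fixed $\omega$ and $n=\lfloor k^{\frac18\lg k+\omega}\rfloor$, does $S(n,k)/t_k$ converge as $k\to\infty$?
\end{center}
The mean Horton--Strahler number of random binary trees has a term that is periodic in $\log_4k$ \cite{frv,kemp}, so oscillations may occur here as well.
\end{rem}

\end{document}
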